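\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\br}{\mathbb{R}}
\newcommand{\cs}{\mathcal{S}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Carleson coefficients are sparse: a proof by trimming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of H\"anninen's theorem that Carleson coefficients over a countable collection of Borel sets are sparse.

The sets are trimmed one at a time, as far as the Carleson condition permits. The main point is that a fully trimmed set has exactly the required measure. Disjointness then follows from the Carleson condition for pairs of sets.
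\end{abstract}
\maketitle

\section{}
Throughout, $\mu$ is a locally finite Borel measure on $\br^d$, $\cs$ is a countable collection of Borel sets, and $\lambda=\{\lambda_S\}_{S\in\cs}$ is a family of non-negative numbers. We compare two conditions on $\lambda$.

\begin{definition}[Carleson coefficients]
We call $\lambda$ \emph{Carleson} with constant $C\geq1$ if
$$
\sum_{S\in\cs:\,S\subseteq\Omega}\lambda_S\leq C\mu(\Omega)
$$
whenever $\Omega$ is a union of members of $\cs$.
\end{definition}

\begin{definition}[Sparse coefficients]
We call $\lambda$ \emph{sparse} with constant $C\geq 1$ if there are pairwise disjoint Borel sets $E_S\subseteq S$ with $\lambda_S\leq C\mu(E_S)$ for all $S\in\cs$.
\end{definition}

Summing the inequalities $\lambda_S\leq C\mu(E_S)$ over $S\subseteq\Omega$ shows that a sparse family is Carleson with the same constant. The question is the converse.

For dyadic cubes, the converse is due to I.~E.~Verbitsky \cite{verbitsky}, with direct constructions in \cite{lerner,cascante}. T.~S.~H\"anninen \cite{hanninen} proved it for general sets. Following Verbitsky, he dualizes the Carleson condition and applies a result of L.~E.~Dor \cite{dor}, which rests on Hahn--Banach separation and on a convexity argument that turns functions into sets. A.~Barron \cite[Theorem 3.3]{barron} gave another non-constructive proof. For finite collections, G.~Rey \cite{rey} found a greedy construction with a loss in the constant, and E.~A.~Honig and E.~Lorist \cite{honig} obtained the exact constant from the max-flow min-cut theorem.

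For sets of finite measure, the converse is also a case of the measure-theoretic marriage theorem of B.~Bollob\'as and N.~Th.~Varopoulos \cite{bollobas}, which is applied to sparse families in \cite{cen}. D.~S.~Pittman \cite{pittman} derives its finite case from P.~Hall's marriage theorem by discretization.\footnote{We know the proofs in \cite{barron} and \cite{bollobas} only through the descriptions in \cite{rey} and \cite{pittman}.}

The purpose of this note is to prove the theorem directly from the additivity and continuity of the measure.

\begin{theorem}[Equivalence of the two conditions]\label{thm}
Suppose that $\mu$ has no point masses. Then $\lambda$ is Carleson if and only if it is sparse, and the infimum of the possible constants is the same for both conditions. More precisely, let $\lambda$ be Carleson with constant $C$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If every $S\in\cs$ has finite measure, then $\lambda$ is sparse with constant $C$.
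\item In any case, $\lambda$ is sparse with constant $C+\varepsilon$ for every $\varepsilon>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The finiteness assumption in (a) is implicit in \cite{hanninen}, where Dor's result on integrable functions is applied to $1_S/\lambda_S$. Without it, the $\varepsilon$ in (b) cannot be removed. Indeed, take Lebesgue measure on $\br$, the sets $S_0=[0,\infty)$ and $S_k=[k-1,k)$ for $k\geq1$, and all coefficients equal to $1$. This family is Carleson with constant $1$. Sparseness with constant $1$ would force $E_{S_k}$ to have full measure in $S_k$ for every $k\geq 1$, leaving only a null set for $E_{S_0}$.
\end{remark}

The proof has two steps:
\begin{itemize}
\item First step: Any one set can be trimmed to measure exactly $\lambda_S/C$ without destroying the Carleson condition for finite subcollections.
\item Second step: Once every set has been trimmed, the condition for pairs says that the sets overlap only in null sets.
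\end{itemize}
This plan is borrowed from R.~Rado's proof \cite{rado} of Hall's theorem, in which points are deleted until every set is a singleton. So is the use of the submodular inequality \eqref{submodular}, which also appears in \cite[Section 2]{honig}. What we add is the argument for the first step, where there is no smallest unit to delete and infinitely many constraints must be respected at once.

The proof needs no duality, weak compactness, or matching or flow theorem. It does not even use that a non-atomic measure takes intermediate values. Each set is modified in only one round, so countable collections are treated exactly like finite ones.

\subsection*{First step: Trimming one set}
Fix a finite or infinite sequence $m_1,m_2,\ldots$ of non-negative numbers. Given Borel sets $A_1,A_2,\ldots$ of finite measure, define the \emph{slack} of a finite set $I$ of indices by
$$
\sigma(I):=\mu\Big(\bigcup_{i\in I}A_i\Big)-\sum_{i\in I}m_i .
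$$
Call the sequence $(A_i)$ \emph{admissible} if $\sigma(I)\geq0$ for every finite $I$. For an admissible sequence,
\begin{equation}\label{submodular}
\sigma(I\cap K)\leq\sigma(I\cap K)+\sigma(I\cup K)\leq\sigma(I)+\sigma(K).
\end{equation}
The second inequality is the identity $\mu(U\cap V)+\mu(U\cup V)=\mu(U)+\mu(V)$ for $U=\bigcup_{i\in I}A_i$ and $V=\bigcup_{i\in K}A_i$, combined with $\bigcup_{i\in I\cap K}A_i\subseteq U\cap V$.

\begin{proposition}[Trimming to the exact measure]\label{prop}
Suppose that $\mu$ has no point masses. Let $(A_i)$ be admissible and let $n$ be an index. Then $A_n$ can be replaced by a Borel subset $E$ with $\mu(E)=m_n$ so that the sequence remains admissible.
\end{proposition}

\begin{proof}
Call a Borel subset of $A_n$ \emph{good} if putting it in place of $A_n$ leaves the sequence admissible. List the countably many sets $Q\cap A_j$, where $j$ is any index and $Q$ is a ball with rational centre and radius. Starting from $A_n$, go through the list once, and delete each listed set from what remains whenever the result is good. Let $E$ be the set of points that are never deleted. Then $E$ is good, by continuity of $\mu$ along decreasing sequences of sets of finite measure. From now on, $\sigma$ denotes the slack with $E$ in place of $A_n$.

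We claim:
\begin{equation}\label{tight}
\begin{gathered}
\text{if $E$ meets $A_j$ and $\varepsilon>0$, then there is a finite $K\ni n$}\\
\text{with $\sigma(K)<\varepsilon$ and $j\notin K\setminus\{n\}$.}
\end{gathered}
\end{equation}
Take $x\in E\cap A_j$. As $\mu(\{x\})=0$, some rational ball $Q\ni x$ has $\mu(Q)<\varepsilon$. Since $x$ survived, the deletion of $Q\cap A_j$ was refused. The set that it would have produced is not good, and hence neither is its subset $E\setminus(Q\cap A_j)$. So deleting $Q\cap A_j$ from $E$ makes the slack of some $K$ negative. The slack drops by at most $\mu(Q)$, so $\sigma(K)<\varepsilon$. Since it does drop, $n\in K$. For the same reason $j\notin K\setminus\{n\}$, as otherwise $A_j$ would still cover the deleted points. This proves \eqref{tight}.

It remains to show that $\delta:=\mu(E)-m_n=\sigma(\{n\})\geq 0$ vanishes. Suppose that $\delta>0$. Then $E$ is non-empty, so \eqref{tight} with $j=n$ gives a finite $I\ni n$ with $\sigma(I)<\delta$. Choose such an $I$ with as few elements as possible. The set $E$ meets $A_j$ for some $j\in I\setminus\{n\}$, since otherwise
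$$
\sigma(I)=\sigma(I\setminus\{n\})+\delta\geq\delta .
$$
Applying \eqref{tight} to this $j$, we find $K\ni n$ with $j\notin K$ and $\sigma(K)<\delta-\sigma(I)$. By \eqref{submodular},
$$
\sigma(I\cap K)\leq\sigma(I)+\sigma(K)<\delta .
$$
But $I\cap K$ contains $n$ and omits $j\in I$, which contradicts the choice of $I$.
\end{proof}

\subsection*{Second step: Trimming the sets in turn}

\begin{proof}[Proof of Theorem \ref{thm}]
Enumerate $\cs$ as $S_1,S_2,\ldots$ and write $\lambda_i:=\lambda_{S_i}$.

(a) Put $m_i:=\lambda_i/C$ and $A_i:=S_i$. The Carleson condition shows that $(A_i)$ is admissible. Apply Proposition \ref{prop} for $n=1,2,\ldots$ in succession. This gives Borel sets $E_n\subseteq A_n$ with $\mu(E_n)=m_n$ such that each of the sequences $E_1,\ldots,E_n,A_{n+1},\ldots$ is admissible. For $i<n$, the index set $\{i,n\}$ yields
$$
\mu(E_i\cup E_n)\geq m_i+m_n=\mu(E_i)+\mu(E_n),
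$$
so $\mu(E_i\cap E_n)=0$. Hence the sets $E_{S_n}:=E_n\setminus\bigcup_{i<n}E_i\subseteq S_n$ are pairwise disjoint and have measure $m_n$, as required.

(b) If $\mu(S_i)<\infty$, put $A_i:=S_i$. Otherwise, let $A_i$ be the intersection of $S_i$ with a ball so large that $\lambda_i\leq2^{-i}\varepsilon\mu(A_i)$. All the $A_i$ have finite measure. For a finite $I$ and $U:=\bigcup_{i\in I}A_i$, the Carleson condition handles the indices of the first kind, and we get
$$
\sum_{i\in I}\lambda_i\leq C\mu(U)+\sum_{i\geq1}2^{-i}\varepsilon\mu(U)=(C+\varepsilon)\mu(U).
$$
Thus $(A_i)$ is admissible for $m_i:=\lambda_i/(C+\varepsilon)$, and the argument in (a) applies.
\end{proof}

\end{document}
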